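\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\fram}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

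\begin{document}

\title{Chow forms and the Witt vector affine Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Bhatt and Scholze that the Witt vector affine Grassmannian is an increasing union of perfections of projective varieties. In Teichm\"uller coordinates a lattice is a cone in affine space, and we show that the Chow form of this cone defines a projective embedding. The same construction produces the determinant line bundle, together with explicit sections given by resultants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and goals}
Fix a prime $p$ and an integer $n\geq 1$. A \emph{lattice} over a perfect $\F_p$-algebra $R$ is a finite projective $W(R)$-submodule $M\subset W(R)[\frac1p]^n$ with $M[\frac1p]=W(R)[\frac1p]^n$. The Witt vector affine Grassmannian $\Gr$ is the functor sending $R$ to the set of such lattices. It is the union of the subfunctors
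\[
\Gr^{[a,b]}(R)=\{M\in \Gr(R)\mid p^bW(R)^n\subset M\subset p^aW(R)^n\},\qquad a\leq b.
\]
For $R[[t]]$ in place of $W(R)$, these functors are projective for a simple reason: a lattice is a linear subspace of $t^aR[[t]]^n/t^bR[[t]]^n$, so it has Pl\"ucker coordinates. Over $W(R)$, a lattice is no longer a linear subspace. It is still a cone, however, and a cone has Chow coordinates. The goal of this paper is to turn this remark into a proof of projectivity.

\subsection{Results}
Zhu, \cite{Zhu}, represented $\Gr^{[a,b]}$ by the perfection of a proper algebraic space, and conjectured that it carries an ample determinant line bundle. This was settled by Bhatt and Scholze, whose main theorem \cite[Theorem 1.1]{BS} we reprove here. Varieties are allowed to be reducible.

\begin{theorem}[Bhatt--Scholze]\label{thm:Main}
For all $a\leq b$, there is a projective variety over $\F_p$ whose perfection represents $\Gr^{[a,b]}$. Hence $\Gr$ is an inductive limit, along closed immersions, of perfections of projective varieties.
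\end{theorem}

We also recover the finer statement \cite[Theorems 8.3 and 8.8]{BS}, which includes the line bundle. For $d\geq 0$, let $\Gr_d\subset \Gr$ parametrize the lattices $M\subset W(R)^n$ that have colength $d$ at every geometric point. For a partition $\lambda=(\lambda_1\geq\ldots\geq\lambda_n\geq 0)$ of $d$, let $\Gr_{\leq\lambda}\subset\Gr_d$ be the subfunctor where, at every geometric point, the exponents of the elementary divisors of $M$ are dominated by $\lambda$.

\begin{theorem}[Bhatt--Scholze]\label{thm:Ample}
The functor $\Gr_d$ is the perfection of a projective variety over $\F_p$, and each $\Gr_{\leq\lambda}$ is closed in it. Up to isomorphism, there is a unique line bundle $\calL$ on $\Gr_d$ with the following property: if $M\in\Gr_d(T)$ for a perfect scheme $T$, and $W(\calO_T)^n=M_0\supset\ldots\supset M_m=M$ is a chain of lattices whose successive quotients are vector bundles on $T$, then
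\[
\calL|_T\simeq\bigotimes_{i=1}^m\det(M_{i-1}/M_i).
\]
Moreover, $\calL$ is ample.
\end{theorem}

The proof in \cite{BS} first establishes $v$-descent for vector bundles on perfect schemes. It then constructs $\calL$, either through $K$-theory and alterations or through a fibral descent criterion, and finally applies Keel's semiampleness theorem, \cite{Keel}, in an induction over Schubert varieties. Later versions of the theorem known to us, such as \cite[Theorem 3.25]{Bando}, take the same route. We need none of these tools, and we use no result of \cite{BS} or \cite{Zhu}. Apart from basic facts on schemes and Witt vectors, the only input is the classical resultant.

The argument has two steps. Put $h=d+1$ and $N=nh$. Teichm\"uller expansions identify $(W(R)/p^h)^n$ with $R^N$, and $M/p^hW(R)^n$ becomes a cone $C(M)$ of codimension $d$. A composition series of $W(R)^n/M$ provides exactly $d$ equations $\phi_1,\ldots,\phi_d$ for this cone. They are homogeneous of degree $1$, with exponents in $\Z[\frac1p]$. For a large power $q$ of $p$, we may therefore form the resultant
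\[
\Res(\phi_1^q,\ldots,\phi_d^q,\ell_1,\ldots,\ell_{N-d}),
\]
a polynomial in the coefficients of indeterminate linear forms $\ell_j$. It is a power of the Chow form of $C(M)$, so up to a scalar it remembers $M$ and nothing else. Composition series are parametrized by a tower of projective bundles. The image of this tower under the resultant is thus a perfect projective variety $X$ with the same geometric points as $\Gr_d$.

The second step is to put a lattice on $X$. What $X$ visibly carries is a closed family of cones, and we prove that any closed family whose geometric fibres are lattices of colength $d$ is itself a lattice (Theorem \ref{thm:Families}). For this, Noether normalization gives a basis over a finite cover, and a trace brings sections back down.

\begin{remark}
Several ingredients have appeared before. Haboush, \cite{Haboush}, and Kreidl, \cite{Kreidl}, regarded lattices as graded subschemes of an affine space, and parametrized these by Hilbert schemes. A Hilbert scheme also records infinitesimal structure, and Kreidl's varieties map to $\Gr$ non-injectively. Chow forms, \cite{CvdW}, discard this structure. The tower of composition series and its line bundle are in \cite{Zhu}, and the plan of obtaining $\Gr_d$ by contracting such a tower is that of \cite{BS}. The description of bases by one digit of the determinant, used in \S\ref{sec:Families}, appears in \cite[\S\S 3--4]{HS}. The trace argument goes back to Tate, \cite[\S 3]{Tate}; we use it in the form familiar from almost purity in characteristic $p$, cf.~\cite[\S 3.5]{GR}. To our knowledge, what is new is the embedding by resultants and the direct proof of Theorem \ref{thm:Families}.
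\end{remark}

\subsection{Outline}
In \S\ref{sec:Perfect} we fix conventions and prove two lemmas on perfect rings. In \S\ref{sec:Cones} we attach a cone to a lattice, and recall the tower of composition series. The two steps above occupy \S\ref{sec:Chow} and \S\ref{sec:Families}, which are independent of each other. They are combined in \S\ref{sec:Gr}, where we also write down a theta section of $\calL$.

\section{Perfect schemes}\label{sec:Perfect}

In this section, we set up the little that is needed about perfect schemes. A \emph{geometric point} is a point with values in an algebraically closed field $K$ of characteristic $p$. The perfection $T_\perf\to T$ of an $\F_p$-scheme is a universal homeomorphism, and is bijective on $K$-points. Perfect schemes are reduced, so functions on them are determined by their values at geometric points. We give a closed subset of a perfect scheme its reduced structure. It is then perfect, and a map from a perfect scheme factors through it as soon as it does so on points. For $f$ in a perfect ring, the power $f^\epsilon$ makes sense for every $\epsilon\in\Z[\frac1p]_{>0}$.

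The first lemma says that bounded denominators can be made arbitrarily small.

\begin{lemma}\label{lem:Roots}
Let $R\subset A$ be a finite ring extension with $R$ perfect and $A$ reduced. If $f\in R$ satisfies $R[\frac1f]=A[\frac1f]$, then $f^\epsilon A\subset R$ for all $\epsilon\in\Z[\frac1p]_{>0}$.
\end{lemma}

\begin{proof}
Choose $c\geq 1$ with $f^cA\subset R$, and a power $q$ of $p$ with $c/q\leq\epsilon$. For $z\in A$, the element $(f^{c/q}z)^q=f^cz^q$ lies in $R$, so it has a $q$-th root in $R$. As $q$-th roots in $A$ are unique, $f^{c/q}z\in R$.
\end{proof}

The second lemma is well known, cf.~\cite[Corollary 6.10]{BS}; it follows quickly from the first.

\begin{lemma}\label{lem:Graph}
Let $R$ be a perfect ring, and let $\Gamma\subset(\P^m_R)_\perf$ be a closed subset with exactly one $K$-point above each geometric point $\Spec(K)\to\Spec(R)$. Then $\Gamma\to\Spec(R)$ is an isomorphism.
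\end{lemma}

\begin{proof}
The corresponding reduced closed subscheme of $\P^m_R$ is proper, quasi-finite and surjective over $\Spec(R)$. So it is $\Spec(A)$ for a reduced finite extension $R\subset A$, and it suffices to show $A=R$. Suppose not. After localizing at a minimal prime in the support of $A/R$, we may assume that $R$ is local with maximal ideal $\fram$, and that $R[\frac1f]=A[\frac1f]$ for all $f\in\fram$. By Lemma \ref{lem:Roots}, we have $fA=f^{1-1/p}f^{1/p}A\subset\fram$ for such $f$, so $\fram$ is an ideal of $A$. It is a radical ideal, because each element of $\fram$ has a $p$-th root in $\fram$, and $p$-th roots in $A$ are unique. Thus $A/\fram$ is a reduced finite algebra over the perfect field $R/\fram$, with only one geometric point. It follows that $A/\fram=R/\fram$, so $A=R$, a contradiction.
\end{proof}

\section{Lattices as cones}\label{sec:Cones}

In this section, we describe lattices by equations. For a perfect ring $R$, every $w\in W(R)[\frac1p]$ has a unique expansion $w=\sum_{j\gg-\infty}[w_j]p^j$. We call the $w_j\in R$ the \emph{digits} of $w$. They are functorial in $R$, and the digits of $[t]w$ are the $tw_j$. We write $W_h(R)=W(R)/p^h$.

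If $M$ is a lattice over $R$ and $R'$ is a perfect $R$-algebra, then $M_{R'}=M\otimes_{W(R)}W(R')$ is finite projective, hence $p$-torsion free, and so is a lattice over $R'$. We write $M_x$ for the fibre at a geometric point $x$. Finite projective $W(R)$-modules are the same as compatible systems of vector bundles on the nilpotent thickenings $\Spec(W_h(R))$ of $\Spec(R)$. Therefore lattices are free Zariski locally on $\Spec(R)$, and they glue in the Zariski topology, cf.~\cite[\S 2.1]{Kreidl}. In particular, we may speak of lattices over perfect schemes.

\begin{lemma}\label{lem:Closed}
Let $M,M'$ be lattices over $R$, and let $v\in W(R)[\frac1p]^n$. Each of the conditions
\[
v\in M_{R'},\qquad M'_{R'}\subset M_{R'},\qquad M'_{R'}=M_{R'}
\]
on a perfect $R$-algebra $R'$ is represented by a closed subset of $\Spec(R)$. In particular, each can be checked at geometric points.
\end{lemma}

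\begin{proof}
As $M$ is finite projective, there are finitely many $m_i\in M$ and linear forms $\alpha_i:M\to W(R)$ with $\sum_i\alpha_i(-)m_i=\id_M$. Extend the $\alpha_i$ to $M[\frac1p]$. Then $v\in M_{R'}$ if and only if all $\alpha_i(v)$ map into $W(R')$, that is, if and only if their digits of negative index vanish in $R'$. The other two conditions reduce to this one by choosing generators.
\end{proof}

In particular, $\Gr_0$ is a point. From now on, fix $d\geq 1$ and put
\[
h=d+1,\qquad N=nh,\qquad r=N-d\geq 1.
\]
Let $V$ be the functor $R\mapsto W_h(R)^n$ on perfect rings. Taking digits as coordinates $\xi_1,\ldots,\xi_N$, we identify it with $(\A^N_{\F_p})_\perf$. Addition is complicated in these coordinates, but multiplication by $[t]$ is ordinary scaling by $t$. By a \emph{cone} in $V(K)=K^N$, we mean a Zariski closed subset stable under scaling.

Let $M\in\Gr_i(R)$ with $i\leq d$. Then $p^dW(R)^n\subset M$, as this holds at geometric points. Applying Lemma \ref{lem:Closed} to a lift of the tautological vector over $V_R$, we obtain a closed subset $C(M)\subset V_R$ with
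\[
C(M)(R')=M_{R'}/p^hW(R')^n
\]
for all perfect $R$-algebras $R'$. It determines $M$, and its formation commutes with base change.

\begin{lemma}\label{lem:Cone}
For $M\in\Gr_d(K)$, the set $C(M)(K)\subset K^N$ is an irreducible cone of dimension $r$.
\end{lemma}

\begin{proof}
It is a cone because $M$ is stable under all $[t]$. The group $\GL_n(W(K))$ acts on the functor $V_K$, and hence on the scheme $V_K$. Some element of this group carries $M$ to $\bigoplus_ip^{\mu_i}W(K)$ with $\sum_i\mu_i=d$. It then carries $C(M)$ to a coordinate subspace of codimension $d$.
\end{proof}

Properness will come from the following Demazure resolution, cf.~\cite[\S 1]{Zhu} and \cite[\S 8.2]{BS}.

\begin{definition}
Let $Y(R)$ be the set of chains of lattices $W(R)^n=M_0\supset M_1\supset\ldots\supset M_d$ such that each $Q_i=M_{i-1}/M_i$ is killed by $p$ and is an invertible $R$-module. Let $\psi:Y\to\Gr_d$ send a chain to $M_d$, and set $\widetilde{\calL}=Q_1\otimes\ldots\otimes Q_d$.
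\end{definition}

\begin{lemma}\label{lem:Tower}
The functor $Y$ is a perfect scheme which is quasi-compact, universally closed over $\F_p$, and locally the perfection of an $\F_p$-scheme of finite type. The map $\psi$ is surjective on $K$-points.
\end{lemma}

\begin{proof}
Let $M$ be a lattice over $R$, and let $Q$ be an invertible quotient of $M/p$. Then $Q$ is a direct summand of $M/p$. Lifting an idempotent, we can write $M=M'\oplus M''$ so that the kernel of $M\to Q$ is $pM'\oplus M''$; this kernel is therefore a lattice. Thus, given $M_{i-1}$, the choices of $M_i$ are parametrized by the perfection of the projective bundle of invertible quotients of $M_{i-1}/p$. So $Y$ is a tower of $d$ perfected $\P^{n-1}$-bundles, which gives the first claim. The second is the existence of composition series.
\end{proof}

By the Nullstellensatz, every nonempty closed subset of $Y_K$ has a $K$-point.

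\section{Construction of sections: Chow forms}\label{sec:Chow}

In this section, we construct a map from $Y$ to a projective space which has the same fibres as $\psi$. We use the resultant of $N$ forms $F_1,\ldots,F_N$ of positive degrees in $N$ variables, cf.~\cite[\S 2]{Jouanolou}. It is a polynomial $\Res(F_1,\ldots,F_N)$ over $\Z$ in the coefficients of the $F_i$, with the following two properties.
\begin{enumerate}
\item[(R1)] It is homogeneous of degree $\prod_{j\neq i}\deg F_j$ in the coefficients of $F_i$.
\item[(R2)] Over any algebraically closed field, it vanishes if and only if the $F_i$ have a common zero other than the origin.
\end{enumerate}

We begin with the classical observation behind Chow forms. Regard $\ell=(\ell_1,\ldots,\ell_r)\in K^{rN}$ as a tuple of linear forms on $K^N$.

\begin{lemma}\label{lem:Chow}
Let $C\subset K^N$ be an irreducible cone of dimension $r$. Then
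\[
\Sigma(C)=\{\ell\in K^{rN}\mid C\cap\ker\ell\neq\{0\}\}
\]
is an irreducible proper subset of $K^{rN}$, and it determines $C$.
\end{lemma}

\begin{proof}
The pairs $(v,\ell)$ with $v\in C\setminus\{0\}$ and $\ell(v)=0$ form a vector bundle over $C\setminus\{0\}$. Its image $\Sigma(C)$ is therefore irreducible.

Suppose that $v=0$ or $v\notin C$, so that $Kv\cap C=\{0\}$. Choose linear forms $\ell_1,\ldots,\ell_r$ successively, in such a way that $\ell_j(v)=0$, but $\ell_j$ does not vanish identically on any positive-dimensional component of $C\cap\{\ell_1=\ldots=\ell_{j-1}=0\}$. This is possible because no such component lies in $Kv$. Then $C\cap\ker\ell$ is a cone of dimension $0$, so $\ell\notin\Sigma(C)$. Taking $v=0$ shows $\Sigma(C)\neq K^{rN}$. It also follows that a nonzero vector lies in $C$ if and only if every $\ell$ that kills it lies in $\Sigma(C)$.
\end{proof}

\begin{construction}\label{cons:Theta}
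Cover $Y$ by finitely many affine opens $U=\Spec(R)$ on which each $Q_i$ has a generator $e_i$. The projections
\[
M_{i-1,R'}/p^hW(R')^n\to Q_i\otimes_RR'=R'e_i
\]
are functorial in the perfect $R$-algebra $R'$, so they define a function $\overline{\phi}_i$ on $C(M_{i-1})$. Its zero locus is $C(M_i)$, and it satisfies $\overline{\phi}_i([t]v)=t\overline{\phi}_i(v)$.

Extend $\overline{\phi}_i$ to an element of $R[\xi_1^{1/p^\infty},\ldots,\xi_N^{1/p^\infty}]$, and write this element as a finite sum $\sum_s\phi_{i,s}$ of homogeneous parts of degrees $s\in\Z[\frac1p]$. At any $K$-point $v$ of $C(M_{i-1})$, we have $\sum_st^s\phi_{i,s}(v)=t\overline{\phi}_i(v)$ for all $t\in K$. Hence the degree $1$ part $\phi_i=\phi_{i,1}$ already extends $\overline{\phi}_i$.

Choose one power $q$ of $p$ such that, on all of our opens $U$, each $F_i=\phi_i^q$ is an ordinary form of degree $q$ in $R[\xi_1,\ldots,\xi_N]$. Let $H$ be the $\F_p$-vector space of homogeneous polynomials of degree $rq^d$ in the $rN$ coefficients of $\ell$. By (R1), we may define
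\[
\Theta_U=\Res(F_1,\ldots,F_d,\ell_1,\ldots,\ell_r)\cdot(e_1\otimes\ldots\otimes e_d)^{\otimes q^d}\in H^0(U,\widetilde{\calL}^{\otimes q^d})\otimes_{\F_p}H.
\]
\end{construction}

\begin{proposition}\label{prop:Theta}
The $\Theta_U$ glue to an element $\Theta\in H^0(Y,\widetilde{\calL}^{\otimes q^d})\otimes_{\F_p}H$. For $y\in Y(K)$, the zero set of the polynomial $\Theta(y)$ in $K^{rN}$ is $\Sigma(C(\psi(y)))$.
\end{proposition}

\begin{proof}
Both claims can be checked at a geometric point $y$ of $U$, so we work over $K$. Call a tuple $G=(G_1,\ldots,G_d)$ of forms of degree $q$ \emph{admissible} if $G_i$ restricts to $\overline{\phi}_i^{\,q}$ on $C(M_{i-1})$ for all $i$. By induction on $i$, the common zero locus of $G_1,\ldots,G_i$ is then $C(M_i)$. So (R2) gives
\begin{equation}\label{eq:Zero}
\Res(G,\ell)=0\iff\ell\in\Sigma(C(M_d)).
\end{equation}
Taking $G=F$ proves the second claim.

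If $G$ is admissible, then so is $F+t(G-F)$ for every $t\in K$. By \eqref{eq:Zero}, for fixed $\ell$, the polynomial $t\mapsto\Res(F+t(G-F),\ell)$ vanishes either everywhere or nowhere on $K$. In both cases it is constant, and thus $\Res(G,\ell)=\Res(F,\ell)$.

Now let $U'$ be another of our opens containing $y$, with generators $e_i'$ and forms $F_i'$. Write $e_i'=c_ie_i$ at $y$. Then $(c_i^qF_i')_i$ is admissible. By (R1), we get $\Res(F,\ell)=(c_1\cdots c_d)^{q^d}\Res(F',\ell)$, which says that $\Theta_U(y)=\Theta_{U'}(y)$.
\end{proof}

Let $\P$ denote the perfection of the projective space of lines in $H$.

\begin{corollary}\label{cor:Contract}
The section $\Theta$ defines a map $\pi:Y\to\P$ with $\pi^\ast\calO(1)\simeq\widetilde{\calL}^{\otimes q^d}$. For $y,y'\in Y(K)$, one has $\pi(y)=\pi(y')$ if and only if $\psi(y)=\psi(y')$.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:Cone} and \ref{lem:Chow}, the zero set of $\Theta(y)$ is an irreducible proper subset of $K^{rN}$. In particular $\Theta(y)\neq0$, so $\pi$ is defined. Moreover, $\Theta(y)$ is a scalar times a power of an irreducible polynomial. As its degree is fixed, $\Theta(y)$ is determined up to a scalar by its zero set $\Sigma(C(\psi(y)))$. By Lemma \ref{lem:Chow}, knowing this set is equivalent to knowing $\psi(y)$.
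\end{proof}

\section{Families of lattices}\label{sec:Families}

In this section, we show that lattices can be recognized fibre by fibre.

\begin{theorem}\label{thm:Families}
Let $X$ be the perfection of an $\F_p$-scheme of finite type, and let $C\subset V\times X$ be a closed subset. Assume that for each geometric point $x\in X(K)$, there is some $M_x\in\Gr_d(K)$ with $C_x(K)=M_x/p^hW(K)^n$. Then there is a unique $M\in\Gr_d(X)$ whose fibres are the $M_x$.
\end{theorem}

We keep this notation throughout the section. For a perfect ring $S$ with a map $\Spec(S)\to X$, let $C(S)\subset V(S)$ be the set of sections of $C$ over $S$. Membership in $C(S)$ is checked at geometric points.

A \emph{frame} over $S$ is an $n\times n$ matrix $g$ over $W(S)$ whose columns form a basis of $M_x$ at every geometric point of $\Spec(S)$. Looking at digits, we see that $\det g\in p^dW(S)^\times$. So $gW(S)^n$ is a lattice with the desired fibres, and Lemma \ref{lem:Closed} gives
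\begin{equation}\label{eq:Frame}
C(S)=gV(S).
\end{equation}
Our task is to find frames Zariski locally on $X$.

Let $\delta$ be the function on $V^n$ sending a matrix over $W_h$ to the digit of index $d$ of its determinant; this is why we took $h=d+1$. It is homogeneous of degree $n$. The determinant of $n$ vectors in $M_x$ has valuation at least $d$, with equality exactly when they form a basis. Hence a matrix $g$ over $W(S)$ is a frame if and only if its columns reduce to elements of $C(S)$, and $\delta(g)\in S^\times$.

We first find a frame over a finite cover.

\begin{lemma}\label{lem:Cover}
Every closed point $x_0\in X$ has an affine open neighborhood $\Spec(R)$ with the following property.
\begin{enumerate}
\item[$(\ast)$] There is a finite $R$-algebra $S_0$, with $\Spec(S_0)\to\Spec(R)$ surjective, and a frame over $(S_0)_\perf$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $X=\Spec(R)$. The $n$-fold fibre power of $C$ over $X$ is the perfection of a reduced closed subscheme $\Spec(B)\subset\A^{nN}_R$. By Lemma \ref{lem:Cone}, its geometric fibres are irreducible cones of dimension $m=nr$. In particular, $B$ is a graded $R$-algebra.

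Let $\beta_1\in B$ be the image of a $p$-power of $\delta$ which is an ordinary form. It does not vanish identically on the fibre over $x_0$, as lattices over fields have bases. So we can complete it to a homogeneous system of parameters of $B\otimes_Rk(x_0)$, and lift this system to homogeneous elements $\beta_1,\ldots,\beta_m\in B$ of positive degree. The image of $\Proj(B/(\beta_1,\ldots,\beta_m))$ in $\Spec(R)$ is closed and misses $x_0$. After shrinking $\Spec(R)$, it is empty, so $B/(\beta_1,\ldots,\beta_m)$ is a finite $R$-module. By induction on the degree, $B$ is then a finite $R[\beta_1,\ldots,\beta_m]$-module.

Thus $\beta:\Spec(B)\to\A^m_R$ is finite. It is surjective, as the fibres of $\Spec(B)$ over $\Spec(R)$ have dimension $m$. Let $\Spec(S_0)$ be the preimage of the section $(1,0,\ldots,0)$. Over $(S_0)_\perf$, the $n$ tautological sections of $C$ satisfy $\delta=1$, so they lift to a frame.
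\end{proof}

The next lemma averages a vector over the sheets of such a cover. Averaging introduces poles along the branch locus, but Frobenius makes these poles as small as we like.

\begin{lemma}\label{lem:Average}
Let $R\to S$ be an integral map of perfect rings, and let $f\in R$. Assume that $R[\frac1f]$ is a domain, and that $S[\frac1f]$ is nonzero and finite \'etale over it. Let $w\in V(S)$ vanish on the locus $f=0$. Then there is some $u\in V(R)$, vanishing on the locus $f=0$, such that at every $K$-point $x$ of $\Spec(R[\frac1f])$ one has
\[
u(x)=\sum_{y\mapsto x}\tau_y\,w(y)\quad\text{for some }\tau_y\in W_h(K)\text{ with }\sum_{y\mapsto x}\tau_y=1.
\]
Here $y$ runs over the $K$-points of $\Spec(S)$ above $x$.
\end{lemma}

\begin{proof}
The finite \'etale $W_h(R[\frac1f])$-algebra lifting $S[\frac1f]$ is flat over $\Z/p^h$ with perfect reduction, so it is $W_h(S[\frac1f])$. We therefore have a surjective $W_h(R[\frac1f])$-linear trace map
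\[
\tr:W_h(S[\tfrac1f])\to W_h(R[\tfrac1f]),\qquad\tr(b)(x)=\sum_{y\mapsto x}b(y),
\]
where the formula holds because traces commute with base change. The formula shows that $\tr$ commutes with Frobenius.

Let $\epsilon\in\Z[\frac1p]_{>0}$. We make two observations.
\begin{enumerate}
\item[(i)] \emph{If $b\in W_h(S)$, then $[f^\epsilon]\tr(b)$ lifts to $W_h(R)$.} Indeed, take for $x$ a geometric generic point. The elements of $K$ integral over $R$ form a perfect ring $\overline{R}$, and each $b(y)$ lies in $W_h(\overline{R})$. Hence so does their sum, and the digits of $\tr(b)$ are integral over $R$. Now apply Lemma \ref{lem:Roots} to the image of $R$ in $R[\frac1f]$ and the extension generated by these digits.
\item[(ii)] \emph{There is some $\tau\in W_h(S[\frac1f])$ with $\tr(\tau)=1$ such that $[f^\epsilon]\tau$ lifts to $W_h(S)$.} Indeed, take any element of trace $1$. Its digits lie in $f^{-c}S$ for some $c$. Applying the inverse of Frobenius $j$ times keeps the trace equal to $1$, and moves the digits into $f^{-c/p^j}S$.
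\end{enumerate}

Each digit $z$ of $w$ satisfies $z^{p^j}\in fS$ for some $j$, and hence $z\in f^{1/p^j}S$. So for $\epsilon$ small, we can write $w=[f^{3\epsilon}]w'$ with $w'\in V(S)$. Choose $\tau$ as in (ii). Taking traces coordinatewise, we have
\[
\tr(\tau w)=[f^\epsilon]\cdot\Big([f^\epsilon]\,\tr\big([f^\epsilon]\tau\cdot w'\big)\Big).
\]
By (i), the expression in large parentheses lifts to some $u'\in V(R)$. Then $u=[f^\epsilon]u'$ has the required properties, with $\tau_y=\tau(y)$.
\end{proof}

We use this to extend sections of $C$.

\begin{lemma}\label{lem:Extend}
Assume that $X=\Spec(R)$ satisfies $(\ast)$. Then every section of $C$ over a closed subset $T\subset X$ extends to $X$.
\end{lemma}

\begin{proof}
The space $X$ is noetherian, and our hypotheses pass to its closed subsets. By noetherian induction, we may assume that the lemma holds for all proper closed subsets in place of $X$. We may also assume that $T\neq X$ and that $S_0$ is reduced. Let $g$ be the frame over $S=(S_0)_\perf$.

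Choose $f\in R$ vanishing on $T$ such that $R[\frac1f]$ is a domain. Its fraction field is perfect, so the generic fibre of $S_0[\frac1f]$ is \'etale. After replacing $f$ by a multiple, $S_0[\frac1f]$ is free over the domain $R[\frac1f]$ with invertible discriminant. It is then \'etale over a perfect ring, hence perfect, and so equal to $S[\frac1f]$. It is nonzero by $(\ast)$. Thus Lemma \ref{lem:Average} applies to $R\to S$ and $f$.

By induction, the given section extends to the proper closed subset $Z=\{f=0\}$. Lifting digits, we extend it further to some $v\in V(R)$, which need not lie in $C(R)$. Apply \eqref{eq:Frame} over the preimage of $Z$ in $\Spec(S)$, and lift digits again. This gives $c\in V(S)$ such that $w=v-gc$ vanishes on the locus $f=0$. Let $u\in V(R)$ be the average of $w$ provided by Lemma \ref{lem:Average}.

Then $v-u$ is the required extension. On $Z$, it agrees with $v$. At a geometric point $x$ outside $Z$, we have
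\[
v(x)-u(x)=\sum_{y\mapsto x}\tau_y\big(v(x)-w(y)\big)=\sum_{y\mapsto x}\tau_y\,g(y)c(y),
\]
which lies in $C_x(K)$ because the latter is a $W_h(K)$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Families}]
Uniqueness follows from Lemma \ref{lem:Closed}. By gluing, it is then enough to find a frame near each closed point $x_0$. By Lemma \ref{lem:Cover}, we may assume that $X=\Spec(R)$ satisfies $(\ast)$.

In particular, there is a frame over a finite extension $k'$ of the finite field $k=k(x_0)$. The lattice it spans is the preimage of $C(k')$ in $W(k')^n$, so it is stable under $\mathrm{Gal}(k'/k)$. By Galois descent along $W(k)\to W(k')$, it has a basis in $W(k)^n$. By Lemma \ref{lem:Extend}, the reductions of these basis vectors modulo $p^h$ extend to $n$ elements of $C(R)$. Lift them to a matrix $g$ over $W(R)$. Then $\delta(g)$ does not vanish at $x_0$, and $g$ is a frame over $R[\frac1{\delta(g)}]$.
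\end{proof}

\section{The Witt vector affine Grassmannian}\label{sec:Gr}

In this section, we combine the previous two and deduce the theorems of the introduction.

\subsection{The Chow embedding}
As $Y$ is universally closed over $\F_p$, the map $\pi:Y\to\P$ of Corollary \ref{cor:Contract} is universally closed. Let $X\subset\P$ be its image. This is a closed subset, and so it is the perfection of a projective variety over $\F_p$.

\begin{theorem}\label{thm:Embedding}
There is an isomorphism $\iota:X\to\Gr_d$ with $\iota\circ\pi=\psi$.
\end{theorem}

\begin{proof}
Both $\pi:Y(K)\to X(K)$ and $\psi:Y(K)\to\Gr_d(K)$ are surjective, and they have the same fibres by Corollary \ref{cor:Contract}. So there is a bijection $x\mapsto M_x$ from $X(K)$ to $\Gr_d(K)$ with $M_{\pi(y)}=\psi(y)$.

Let $C\subset V\times X$ be the image of $C(M_d)\subset V\times Y$ under $\id\times\pi$. It is closed. Every $K$-point of $C$ lifts to a $K$-point of $C(M_d)$, since the fibre over it is a nonempty closed subset of $Y_K$. Hence $C_x(K)=M_x/p^hW(K)^n$. Theorem \ref{thm:Families} now gives a map $\iota:X\to\Gr_d$ which induces the bijection $x\mapsto M_x$ for every $K$. By Lemma \ref{lem:Closed}, we have $\iota\circ\pi=\psi$.

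Finally, take any perfect ring $R$ and any point of $\Gr_d(R)$. By Lemma \ref{lem:Closed}, the fibre product $\Gamma=X\times_{\Gr_d}\Spec(R)$ is a closed subset of $X\times\Spec(R)$. It has exactly one $K$-point above each geometric point of $\Spec(R)$. So $\Gamma\simeq\Spec(R)$ by Lemma \ref{lem:Graph}, which means that the given point has a unique preimage in $X(R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}
Multiplying by $p^{-a}$, we may assume $a=0$. Let $M\in\Gr^{[0,b]}(R)$, and write locally $M=gW(R)^n$. The locus where $M$ has colength $d$ is the locus where both $p^{-d}\det g$ and its inverse have no nonzero digits of negative index. It is therefore closed. These loci, for $0\leq d\leq nb$, partition $\Spec(R)$, so they are also open. Thus
\[
\Gr^{[0,b]}=\bigsqcup_{d=0}^{nb}\big(\Gr^{[0,b]}\cap\Gr_d\big).
\]
By Lemma \ref{lem:Closed}, the $d$-th term is closed in $\Gr_d$. By Theorem \ref{thm:Embedding}, each term is the perfection of a projective variety, and hence so is their disjoint union. The inclusions between the various $\Gr^{[a,b]}$ are closed immersions, again by Lemma \ref{lem:Closed}.\qed

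\subsection{The line bundle $\calL$}
We identify $\Gr_d$ with $X$, and $\psi$ with $\pi$. The determinant line bundle is now just a root of $\calO(1)$.

\begin{proof}[Proof of Theorem \ref{thm:Ample}]
We may assume $d\geq1$, and then projectivity is Theorem \ref{thm:Embedding}. A lattice $gW(R)^n\in\Gr_d(R)$ lies in $\Gr_{\leq\lambda}$ if and only if, for each $j$, all $j\times j$ minors of $g$ are divisible by $p^{\lambda_{n-j+1}+\ldots+\lambda_n}$. This amounts to the vanishing of certain digits, so it is a closed condition.

On a perfect scheme, pullback along Frobenius is bijective on the Picard group, and it raises line bundles to the $p$-th power. So there is a line bundle $\calL$ on $X$ with $\calL^{\otimes q^d}\simeq\calO(1)|_X$. It is ample, and Corollary \ref{cor:Contract} gives $\pi^\ast\calL\simeq\widetilde{\calL}$.

Take a chain $M_0\supset\ldots\supset M_m$ over $T$ as in the theorem. Let $\rho:T'\to T$ be the perfection of the product of the complete flag bundles of the $M_{i-1}/M_i$. Over $T'$, the chain refines to a point of $Y$. So the two line bundles $\calL|_T$ and $\bigotimes_i\det(M_{i-1}/M_i)$ become isomorphic on $T'$. Since $\rho_\ast\calO_{T'}=\calO_T$, they are isomorphic on $T$ by the projection formula.

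For uniqueness, it likewise suffices to show $\pi_\ast\calO_Y=\calO_X$. The fibre of $\pi$ over $M\in\Gr_d(K)$ parametrizes composition series of $Q=W(K)^n/M$. The choice of $M_1$ gives a closed surjection from this fibre to the perfected projective space of quotients of $Q/p$, whose geometric fibres parametrize composition series of modules of length $d-1$. By induction, the geometric fibres of $\pi$ are connected. Now let $U\subset X$ be an affine open, and let $s$ be a function on $\pi^{-1}(U)$. The image of $(\pi,s):\pi^{-1}(U)\to(\P^1_U)_\perf$ is closed. Its geometric fibres are nonempty, closed, connected and miss $\infty$, so they are single points. By Lemma \ref{lem:Graph}, the image is the graph of a function on $U$, and this is the unique function that pulls back to $s$.
\end{proof}

\begin{remark}
In \cite[Question 10.6 (i)]{BS}, Bhatt and Scholze ask for an explicit section of a power of $\calL$ on $\Gr_{\SL_n}$. The construction above gives one on each bounded piece. For any $\ell$ defined over $\F_p$, evaluation at $\ell$ is a linear form on $H$. Its $q^d$-th root is a section $\theta_\ell\in H^0(\Gr_d,\calL)$, which vanishes exactly where $C(M)\cap\ker\ell\neq\{0\}$.

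Take $d=nm$, and let $\ell$ consist of the $r=n(h-m)$ digits of index at least $m$. Multiplication by $p^{-m}$ identifies $\Gr_d$ with the part of $\Gr_{\SL_n}$ where $M\subset p^{-m}W(R)^n$. There, $\theta_\ell$ vanishes at a geometric point $M$ if and only if $M$ contains a nonzero vector of the form $\sum_{j<0}[v_j]p^j$. In particular, it does not vanish at the standard lattice. This is the analogue of the classical theta divisor, which consists of the lattices in $K((t))^n$ that meet $t^{-1}K[t^{-1}]^n$ nontrivially. We do not discuss the compatibility of these sections as $m$ varies.
\end{remark}

\begin{thebibliography}{CvdW37}

\bibitem[Ban23]{Bando}
K.~Bando, \emph{Derived Satake category and affine Hecke category in mixed characteristics}, arXiv:2310.16244.

\bibitem[BS17]{BS}
B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

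\bibitem[CvdW37]{CvdW}
W.-L.~Chow and B.~L.~van der Waerden, \emph{Zur algebraischen Geometrie. IX}, Math. Ann. \textbf{113} (1937), 692--704.

\bibitem[GR03]{GR}
O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. \textbf{1800}, Springer, 2003.

\bibitem[Hab05]{Haboush}
W.~J.~Haboush, \emph{Infinite dimensional algebraic geometry: algebraic structures on $p$-adic groups and their homogeneous spaces}, Tohoku Math. J. \textbf{57} (2005), 65--117.

\bibitem[HS14]{HS}
W.~J.~Haboush and A.~Sano, \emph{The normality of certain varieties of special lattices}, arXiv:1411.3814.

\bibitem[Jou91]{Jouanolou}
J.-P.~Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90} (1991), 117--263.

\bibitem[Kee99]{Keel}
S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem[Kre14]{Kreidl}
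M.~Kreidl, \emph{On $p$-adic lattices and Grassmannians}, Math. Z. \textbf{276} (2014), 859--888.

\bibitem[Tat67]{Tate}
J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Zhu17]{Zhu}
X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017), 403--492.

\end{thebibliography}

\end{document}
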